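\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof for the distance-regular graph\\
of Shi, Krotov and Sol\'e}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shi, Krotov and Sol\'e showed, with the help of a computer, that the punctured
dodecacode is uniformly packed and that its coset graph is distance-regular with
intersection array $\{33,30,15;1,2,15\}$. We prove both statements by hand,
starting from the cyclic generator of the dodecacode. A Fourier transform of
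length three turns the codewords into labellings of a tetrahedron. The handshake
lemma then shows that all weights are even, and one product, evaluated in two ways,
excludes weight four. A single trace computation gives the spectrum, the packing
constants and the intersection array.
\end{abstract}

\section{Introduction}\label{s:intro}
Many distance-regular graphs arise as coset graphs of completely regular codes,
and in particular of uniformly packed codes \cite{BCN,Delsarte,GvT}.
Bassalygo, Zaitsev and Zinoviev \cite{BZZ} found feasible parameters for
quaternary uniformly packed codes of distance $5$ and length $(2^{2m+1}+1)/3$,
$m\ge2$. The first case, of length $11$, was settled by Shi, Krotov and Sol\'e
\cite{SKS} by means of the dodecacode of Calderbank, Rains, Shor and Sloane
\cite{CRSS}. Their main result is that puncturing this code at any coordinate gives
a uniformly packed code with $(\lambda,\mu)=(4,5)$, whose coset graph is
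distance-regular on $1024$ vertices with intersection array $\{33,30,15;1,2,15\}$.
Their proof takes the weight distributions of the punctured code and of its dual
from Magma and Sage, and then applies the theory of uniformly packed codes and of
completely regular partitions. Recently Grassl, Krotov, Sok and Sol\'e \cite{GKSS}
proved that the punctured code is determined, among additive codes, by its weight
distribution.

In this note, we prove the main result of \cite{SKS}
(Theorems~\ref{th:packed} and~\ref{th:graph} below) using only arithmetic in $\F_4$
and linear algebra. No property of the dodecacode is quoted, no codewords are
enumerated, and no theorem on uniformly packed codes or association schemes is
needed. The main new step is a short argument for the minimum distance of the
dodecacode (Theorem~\ref{th:D}), which we have not seen elsewhere.

Several ingredients have earlier sources. Splitting a code by a Fourier transform
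along an automorphism of odd order is a standard method \cite{Huffman,LingSole}.
A generator matrix of the dodecacode that falls into four blocks of length three
appears already in \cite{CRSS}, as does the fact that even additive codes are
self-orthogonal. Close in spirit to our tetrahedron is a remark of Farrelly,
Tuckett and Stace \cite{FTS}, who obtain an $[[11,1,5]]$ quantum code by contracting
tensors of the five-qubit code. Our trace computation adapts the argument by fourth
moments and divisibility that is used for almost bent functions \cite{CCD,CV}.

Section~\ref{s:def} fixes the notation. Section~\ref{s:codes} treats the dodecacode
and then the punctured code. The parameters of the graph are read off in
Section~\ref{s:graphs}, and Section~\ref{s:concl} comments on larger lengths.
The side results of \cite{SKS} on automorphism groups, on the dual scheme and on
derived codes are not considered here.

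\section{Definitions and notation}\label{s:def}
The material of this section is standard; see \cite{BCN,Delsarte}.

\subsection{Additive codes}
Let $\F_4=\{0,1,w,w^2\}$, where $w^2=w+1$, and let $\Tr(z)=z+z^2$.
An \emph{additive code} $C$ is a subgroup of $\F_4^n$. Its parameters are written
as (length, size, minimum distance), and it is \emph{even} if the Hamming weight
$\wt(c)$ of every codeword $c$ is even. The \emph{dual} $C^\perp$ is taken with
respect to the nondegenerate form $x*y=\sum_t\Tr(x_ty_t^2)$, so that
$|C|\,|C^\perp|=4^n$. To \emph{puncture} $C$ is to delete one coordinate.

The \emph{weight of a coset} is the least weight of its words. The code is
\emph{completely regular} if cosets of equal weight have equal weight
distributions. A code of minimum distance $5$ is \emph{uniformly packed} with
constants $(\lambda,\mu)$ if every coset of weight $2$ contains exactly $\lambda$
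words of weight $3$, and every coset of larger weight contains exactly $\mu$ of them.

\subsection{Graphs}
A connected graph of diameter $3$ is \emph{distance-regular} with
\emph{intersection array} $\{b_0,b_1,b_2;c_1,c_2,c_3\}$ if, whenever $u$ and $v$ are
at distance $i$, the vertex $v$ has $b_i$ neighbors at distance $i+1$ from $u$ and
$c_i$ neighbors at distance $i-1$ from $u$.

The \emph{coset graph} $\Gamma_C$ has the cosets of $C$ as vertices, with $u$
adjacent to $v$ when $u+v$ has weight one. Thus the distance between $u$ and $v$ is
the weight of $u+v$. Let $N_j$ be the symmetric matrix whose $(u,v)$ entry is the
number of words of weight $j$ in the coset $u+v$. Then $N_0=I$, and we write $J$ for
the all-one matrix. Counting the neighbors of weight $j$ of a word of weight
$j-1$, $j$ or $j+1$ gives
\begin{equation}\label{eq:rec}
N_1N_j=3(n-j+1)N_{j-1}+2jN_j+(j+1)N_{j+1}\qquad(j\ge1).
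\end{equation}
The characters $\chi_y(x+C)=(-1)^{x*y}$, $y\in C^\perp$, form an orthogonal basis of
the real functions on the cosets. The sum of $(-1)^{\Tr(ab^2)}$ over $a\in\F_4^*$ is
$3$ if $b=0$ and $-1$ otherwise, so
\begin{equation}\label{eq:char}
N_1\chi_y=(3n-4\,\wt(y))\,\chi_y .
\end{equation}

\section{Codes}\label{s:codes}
\subsection{The dodecacode}
The \emph{dodecacode} $D$ is the additive code spanned by the cyclic shifts of
\[
g=(w,1,0,1,0,0,1,0,0,1,0,1).
\]
Index the coordinates by $\Z_{12}$, starting from $0$. Using
$\Z_{12}\cong\Z_4\times\Z_3$, we regard a word $c\in\F_4^{12}$ as four polynomials of
degree at most two,
\[
p_i(z)=\sum_{t\equiv i\ (\mathrm{mod}\ 4)}c_t\,z^{\,t\bmod 3},\qquad i\in\Z_4 .
\]
Take a tetrahedron with vertex set $\Z_4$. Around the vertex $i$, write the three
values of $p_i$ on $\F_4^*$, one on each edge:
\[
x_{i,i+1}=p_i(w),\qquad x_{i,i+2}=p_i(1),\qquad x_{i,i-1}=p_i(w^2).
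\]
Each edge $ij$ now carries two \emph{labels}, $x_{ij}$ and $x_{ji}$. Put
$\gamma_{ij}=w^2$ on the four edges with $j=i\pm1$, and $\gamma_{ij}=w$ on the two
edges with $j=i+2$. We need one lemma about edges and one about vertices.

\begin{lemma}\label{l:edge}
If $c\in D$, then on every edge $ij$ either $x_{ij}=x_{ji}=0$ or
$x_{ij}x_{ji}=\gamma_{ij}$.
\end{lemma}

\begin{proof}
The condition is equivalent to $x_{ji}=\gamma_{ij}x_{ij}^2$, so it is preserved by
addition of words. It is also preserved by the cyclic shift. Indeed, the shifted word
has $p'_{i+1}(z)=zp_i(z)$ on $\F_4^*$, so the two labels of $ij$ move to the edge
$(i+1)(j+1)$ and are multiplied by $w$ and $w^2$, or both by $1$.
It remains to check $g$, for which
\[
(p_0,p_1,p_2,p_3)=(w,\ 1+z,\ 1,\ 1+z^2),\qquad
(x_{ij})=\begin{pmatrix}
\cdot&w&w&w\\
w&\cdot&w^2&0\\
1&1&\cdot&1\\
w&0&w^2&\cdot
\end{pmatrix}.
\]
The product is $w^2$ on the edges $01$, $12$, $23$, $30$ and $w$ on $02$, and both
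labels vanish on $13$.
\end{proof}

\begin{lemma}\label{l:vertex}
Let $p\in\F_4[z]$ be a nonzero polynomial of degree at most two. Suppose that it has
$k$ nonzero coefficients and is nonzero at exactly $d$ points of $\F_4^*$. Then
$k+d\in\{4,6\}$. If $k=1$, then $p(1)p(w)p(w^2)=1$.
\end{lemma}

\begin{proof}
If $p=az^r$, the product is $a^3w^{3r}=1$, and $d=3$. If $k=2$, then
$p=z^r(a+bz^l)$ with $l\in\{1,2\}$. Since $z\mapsto z^l$ permutes $\F_4^*$, we get
$d=2$. If $k=3$, the two roots of $p$ have nonzero sum and nonzero product in $\F_4$.
So they are distinct, and both or neither lie in $\F_4^*$, whence $d\in\{1,3\}$.
\end{proof}

These two lemmas give the parameters of $D$ stated in \cite{CRSS}.

\begin{theorem}\label{th:D}
The code $D$ is an even self-dual $(12,4^6,6)$ code.
\end{theorem}

\begin{proof}
Let $0\ne c\in D$, and let $k_i$ be the number of nonzero coefficients of $p_i$, so
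that $\wt(c)=\sum k_i$. By Lemma~\ref{l:edge}, the two labels of an edge vanish
together. The edges with nonzero labels form a graph on $\Z_4$, with degrees $d_i$,
say. By Lemma~\ref{l:vertex}, either $k_i=d_i=0$ or $k_i+d_i\in\{4,6\}$. Hence
\[
\wt(c)\equiv\sum d_i\equiv0\pmod2 .
\]
The graph has $s\in\{2,3,4\}$ non-isolated vertices. Each of them has $d_i\le s-1$,
and so $k_i\ge5-s$. Therefore $\wt(c)\ge s(5-s)$, which equals $6$, $6$, $4$ for
$s=2,3,4$. As $\wt(c)$ is even, it can be less than $6$ only if
$k_0=k_1=k_2=k_3=1$. In that case, multiply all twelve labels. Grouped by vertices,
their product is $1$ by Lemma~\ref{l:vertex}. Grouped by edges, it is
$(w^2)^4\,w^2=w$ by Lemma~\ref{l:edge}. This contradiction shows that the minimum
distance is $6=\wt(g)$.

Applying $\Tr$ coordinatewise sends the twelve shifts of $g$ to the twelve unit
vectors, so $|D|=2^{12}$. Finally, summing $(a+b)^3=a^3+b^3+\Tr(ab^2)$ over the
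coordinates gives $\wt(x+y)\equiv\wt(x)+\wt(y)+x*y\pmod 2$. Since $D$ is even,
$D\subseteq D^\perp$, and the two codes have the same size.
\end{proof}

\begin{remark}
Lemma~\ref{l:edge} allows four pairs of labels on each of the six edges, and the
labels determine the word. As $|D|=4^6$, the dodecacode is exactly the set of all
such labellings.
\end{remark}

\subsection{The punctured code}
Let $D^-$ be obtained by puncturing $D$ at any coordinate. Some shift of $g$ is
nonzero there, so by Theorem~\ref{th:D} this is an $(11,4^6,5)$ code, with $1024$
cosets. A word of its dual, completed by a zero, lies in $D^\perp=D$. Hence
\emph{the dual of $D^-$ is even}.

From now on the matrices $N_j$ refer to $D^-$. Distinct words of weight at most $2$
lie in distinct cosets. Thus $N_1$ and $N_2$ are the $(0,1)$-matrices of the
relations ``distance $1$'' and ``distance $2$'' in $\Gamma_{D^-}$, with row sums $33$
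and $9\binom{11}{2}=495$. Put $M=N_1-I$. By \eqref{eq:rec},
\begin{equation}\label{eq:sq}
N_1^2=33I+2N_1+2N_2,\qquad\text{that is,}\qquad M^2=34I+2N_2 .
\end{equation}

\begin{theorem}\label{th:dual}
The nonzero weights of the dual of $D^-$ are $6$, $8$, $10$, with frequencies
$A_6=198$, $A_8=495$, $A_{10}=330$. Moreover,
\begin{equation}\label{eq:key}
N_1N_2=15(J-I+N_1)+N_2 .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:char}, the eigenvalues of $M$ are $\theta_y=32-4\,\wt(y)$, where $y$
runs over the dual code. They are multiples of $8$, so
$\theta_y^2(\theta_y^2-64)\ge0$. The trace of $M^4$ is the sum of the squares of the
entries of $M^2$, so \eqref{eq:sq} gives
\[
\sum_y\theta_y^2(\theta_y^2-64)=\tr M^4-64\tr M^2
=1024\,(34^2+4\cdot495-64\cdot34)=1024\cdot960 .
\]
The term $y=0$ alone equals $32^2(32^2-64)=1024\cdot960$. Hence every $y\ne0$ has
$\theta_y\in\{8,0,-8\}$, that is, $\wt(y)\in\{6,8,10\}$. From $\tr M=-1024$ and
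$\tr M^2=34\cdot1024$ we get $A_{10}-A_6=132$ and $A_{10}+A_6=528$, which gives the
frequencies.

The matrix $M(M^2-64I)$ annihilates $\chi_y$ for $y\ne0$, and it multiplies the
constant function $\chi_0$ by $32\cdot960=30\cdot1024$. So it equals $30J$. By
\eqref{eq:sq} this reads $(N_1-I)(N_2-15I)=15J$, which is \eqref{eq:key}.
\end{proof}

\begin{theorem}\label{th:packed}
The code $D^-$ is completely regular, and it is uniformly packed with constants
$\lambda=4$ and $\mu=5$.
\end{theorem}

\begin{proof}
By \eqref{eq:rec}, $N_1N_2=30N_1+4N_2+3N_3$. Comparison with \eqref{eq:key} yields
\[
N_3=5(J-I-N_1)-N_2 .
\]
The entries of this matrix are $4$ at distance $2$, and $5$ at larger distances.
Next, by \eqref{eq:sq} and \eqref{eq:key}, the span of $I,N_1,N_2,J$ is closed under
multiplication by $N_1$, so by \eqref{eq:rec} it contains every $N_j$. Hence the
$(u,v)$ entry of $N_j$ depends only on the weight of $u+v$.
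\end{proof}

\begin{remark}
The nonlinearity of $D^-$ (see \cite{GKSS,SKS}) is also visible on the tetrahedron.
Multiplying a word by $w$ multiplies each product $x_{ij}x_{ji}$ by $w^2$, so
$wc\notin D$ whenever $0\neq c\in D$. Thus the dual of $D^-$ is not $\F_4$-linear,
and therefore neither is $D^-$.
\end{remark}

\section{Graphs}\label{s:graphs}
The main result is now a matter of reading \eqref{eq:key} entry by entry.

\begin{theorem}\label{th:graph}
The coset graph $\Gamma_{D^-}$ has $1024$ vertices and diameter $3$. It is
distance-regular with intersection array $\{33,30,15;1,2,15\}$ and spectrum
$\{33^1,9^{198},1^{495},(-7)^{330}\}$.
\end{theorem}

\begin{proof}
The $(v,u)$ entry of $N_1N_2$ counts the neighbors of $v$ at distance $2$ from $u$.
By \eqref{eq:key}, it is $30$, $16$ or $15$ according as the distance from $u$ to $v$
is $1$, $2$ or at least $3$. In particular, the $1024-1-33-495=495$ vertices at
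distance at least $3$ from $u$ are all at distance exactly $3$. It also follows that
$b_1=30$ and $c_3=15$. Clearly $b_0=33$ and $c_1=1$. By \eqref{eq:sq} we have
$c_2=2$, and so $b_2=33-16-2=15$. The spectrum is given by \eqref{eq:char} and
Theorem~\ref{th:dual}.
\end{proof}

The strongly regular graph that \cite{SKS} derives from $\Gamma_{D^-}$ comes from the
same equations.

\begin{corollary}
Joining the vertices at distance two in $\Gamma_{D^-}$ gives a strongly regular graph
with parameters $(1024,495,238,240)$.
\end{corollary}

\begin{proof}
The matrix $N_2=(M^2-34I)/2$ has eigenvalue $495$ on $\chi_0$, and $15$ or $-17$ on
the other characters. Hence $(N_2-15I)(N_2+17I)=240J$, that is,
$N_2^2=495I+238N_2+240(J-I-N_2)$.
\end{proof}

\section{Conclusion and open problems}\label{s:concl}
The proof rests on two facts: the six constants $\gamma_{ij}$ have product different
from $1$, and the trivial character uses up the whole trace of $M^4-64M^2$.

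The second fact has an analogue at all the lengths of \cite{BZZ}. Let $q=2^{2m+1}$.
An additive code of length $(q+1)/3$ and distance $5$ with $q^2$ cosets has
$M^2=(q+2)I+2N_2$, and hence $\tr(M^4-2qM^2)=q^2(q^2-2q)$. This is again the
contribution of the trivial character, so the dual code has only three nonzero
weights provided that all its weights are divisible by $2^{m-1}$. We have no analogue
of the first fact. For $m=3$, a search for a cyclic code of length $44$ was
unsuccessful \cite{GKSS}. It would be interesting to know whether labellings of a
larger graph can supply such a code.

\begin{thebibliography}{99}

\bibitem{BZZ}
L.~A. Bassalygo, G.~V. Zaitsev, V.~A. Zinoviev,
Uniformly packed codes,
\emph{Probl. Inf. Transm.} 10(1) (1974).

\bibitem{BCN}
A.~E. Brouwer, A.~M. Cohen, A. Neumaier,
\emph{Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{CRSS}
A.~R. Calderbank, E.~M. Rains, P.~W. Shor, N.~J.~A. Sloane,
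Quantum error correction via codes over $GF(4)$,
\emph{IEEE Trans. Inf. Theory} 44 (1998), 1369--1387.

\bibitem{CCD}
A. Canteaut, P. Charpin, H. Dobbertin,
Weight divisibility of cyclic codes, highly nonlinear functions on $\F_{2^m}$, and
crosscorrelation of maximum-length sequences,
\emph{SIAM J. Discrete Math.} 13 (2000), 105--138.

\bibitem{CV}
F. Chabaud, S. Vaudenay,
Links between differential and linear cryptanalysis,
in \emph{EUROCRYPT~'94}, Lecture Notes in Comput. Sci. 950, Springer, 1995, 356--365.

\bibitem{Delsarte}
P. Delsarte,
An algebraic approach to the association schemes of coding theory,
\emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{FTS}
T. Farrelly, D.~K. Tuckett, T.~M. Stace,
Local tensor-network codes, arXiv:2109.11996 (2021).

\bibitem{GvT}
J.-M. Goethals, H.~C.~A. van Tilborg,
Uniformly packed codes,
\emph{Philips Res. Rep.} 30 (1975), 9--36.

\bibitem{GKSS}
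M. Grassl, D. Krotov, L. Sok, P. Sol\'e,
The punctured dodecacode is unique, arXiv:2601.08008 (2026).

\bibitem{Huffman}
W.~C. Huffman,
Additive self-dual codes over $\F_4$ with an automorphism of odd prime order,
\emph{Adv. Math. Commun.} 1 (2007), 357--398.

\bibitem{LingSole}
S. Ling, P. Sol\'e,
On the algebraic structure of quasi-cyclic codes I: finite fields,
\emph{IEEE Trans. Inf. Theory} 47 (2001), 2751--2760.

\bibitem{SKS}
M. Shi, D.~S. Krotov, P. Sol\'e,
A new distance-regular graph of diameter $3$ on $1024$ vertices,
\emph{Des. Codes Cryptogr.} 87 (2019), 2091--2101; arXiv:1806.07069.

\end{thebibliography}
\end{document}
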